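\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eex}{\hfill$\Diamond$}

\begin{document}

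\title[P\'olya's criterion for unital quantum channels]{Unital quantum channels: P\'olya's criterion, capacities and decoherent walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the monitored iteration of a unital quantum channel returns with certainty to a finite-dimensional subspace. This happens if and only if the subspace is orthogonal to every vector whose unmonitored P\'olya series converges. The Hilbert space may be infinite-dimensional, and no locality, irreducibility or reversibility is assumed. The result contains both P\'olya's criterion for doubly stochastic Markov chains and the singular spectrum criterion for unitary evolutions, and it identifies monitored recurrence with the potential theoretic recurrence of Fagnola and Rebolledo. An example shows that unitality cannot be dropped, even when there is a faithful invariant state. We then obtain two quantum versions of P\'olya's theorem. A coined quantum walk on a graph, with arbitrary uniformly non-degenerate coins and any positive amount of dephasing, is recurrent exactly when the simple random walk is. This proves a behaviour found numerically on the line by \v{S}tefa\v{n}\'ak et al. For unital channels on $\ZZ^d$ with translation invariant Kraus operators of finite range, a band is recurrent exactly when its velocity vanishes and its diffusion matrix has rank at most two.
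\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the first question one can ask about the return properties of an iterated quantum channel: when does the system come back with probability one? We understand the return in the monitored sense of \cite{GVWW}. After each step a projective measurement tests whether the system lies in a given subspace, and the process stops at the first positive outcome. Since the test disturbs the system, the answer depends on an evolution which is not the given one. A recurrence criterion should decide the matter from the undisturbed channel.

Such criteria are known at the two extremes. A state $x$ of a classical Markov chain is recurrent iff the series $\sum_n p_n(x,x)$ diverges \cite{Polya}. For a unitary step $U$, a finite-dimensional subspace is recurrent iff it lies in the singular spectral subspace of $U$, as shown in \cite{GVWW,BGVW} by means of boundary values of Schur functions. The obvious attempt to merge these two results fails: the divergence of $\sum_n|\langle\psi|U^n\psi\rangle|^2$, which is the notion of recurrence used in \cite{SJK}, does not imply the monitored recurrence of $\psi$ \cite{GVWW}.

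The Schur function approach was extended to quantum channels in \cite{GV} and in the work of Gr\"unbaum, Lardizabal and Vel\'azquez \cite{GLV}, which is our starting point. There, recurrence is read from the boundary value of a first-return function built out of the monitored evolution. The renewal equation which connects this function with the unmonitored channel involves all the coherences between the subspace and its complement, so it is infinite-dimensional even for a pure state. Conclusive results have been confined essentially to two situations. One is finite dimension, where irreducibility or unitality forces positive recurrence (see \cite{SKKA} and \cite[Theorems 2.8 and 2.10]{GLV}). The other is the return to a site of an open quantum walk or a quantum Markov chain \cite{BBP,CGL,GLV}, where the position is measured at every step anyway. For irreducible open quantum walks with finite-dimensional sites, \cite{BBP} shows that monitored recurrence agrees with the notion based on potentials due to Fagnola and Rebolledo \cite{FR,Uma,GK}; see also \cite[Remark 2.4]{GLV}. For infinite open systems which keep some spatial coherence we know of no general criterion. Even noisy two-state walks on the line have been studied only numerically \cite{SPYGJ}.

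Our main result, Theorem~\ref{thm:main}, settles the problem for all unital channels. Call $\sum_n\langle\phi|\Phi^n(|\phi\rangle\langle\phi|)\phi\rangle$ the P\'olya series of a vector $\phi$. Then
\begin{quote}
\emph{a finite-dimensional subspace is recurrent for a unital channel $\Phi$ iff it is orthogonal to every vector whose P\'olya series converges.}
\end{quote}
Thus P\'olya's test is the right one, provided that it is applied to all the vectors which overlap with the subspace. For unitary steps this is the singular spectrum criterion, which receives a proof free of complex analysis. In general it shows that monitored recurrence coincides with recurrence in the sense of \cite{FR}, that it is a class property, and that it does not depend on how often the measurement is made. The quantization of the mean return time \cite{GVWW,BGVW,SKKA,GLV} also loses its finiteness hypothesis (Theorem~\ref{thm:kac}). Unitality is not a technical restriction: Example~\ref{ex:zeno} is an irreducible quantum Markov chain, with a faithful invariant state, in which a pure state is not recurrent.

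With this criterion we extend P\'olya's theorem on lattice walks in two directions. Theorem~\ref{thm:comp} shows that a unital channel with any uniform amount of decoherence has the same recurrent subspaces as its fully decohered version. It follows that a dephased coined walk on a graph, with site dependent non-degenerate coins, is recurrent iff the simple random walk is (Theorem~\ref{thm:graph}). The case of the line with a constant coin is the statement which \cite{SPYGJ} supports with numerical evidence. Theorem~\ref{thm:hom} gives the complete classification for unital channels on $\ZZ^d$ with translation invariant Kraus operators of finite range, a class whose scaling limits were studied in \cite{AVWW}.

The proofs borrow several ideas. Potentials, and their regularization by an operator concave function, come from \cite{FR}. We treat the escape probability as a capacity, as is done for non-reversible Markov chains in \cite{GL}; a non-commutative condenser capacity with the same type of boundary condition was introduced by Voiculescu \cite{Voi}. The central new step is the identity \eqref{eq:key}. It expresses the capacity through an operator which compares the monitored and the free evolutions, in the way that wave operators do for finite rank perturbations \cite{Kato}. A parallel question in free function theory, the relation between inner multipliers of the Fock space and singular Clark measures, is studied in \cite{JM} and answered for rational multipliers in \cite{JMS}. We do not use those results.

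The paper is organized as follows. The remainder of this introduction fixes the notation. Section~\ref{sec:rec} proves the criterion, derives its general consequences and discusses the role of unitality. Section~\ref{sec:comp} contains the comparison rules and their application to walks on graphs. Homogeneous channels on lattices are classified in Section~\ref{sec:hom}.

\subsection{Preliminaries: channels, monitoring and P\'olya series}

Let $\cH$ be a separable Hilbert space. We denote by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ the operator, trace and Hilbert--Schmidt norms, and we write $\langle X,Y\rangle=\Tr(X^*Y)$, $\rho_\phi=|\phi\rangle\langle\phi|$ and $\Ad_U(X)=UXU^*$. A {\bf quantum channel} and its dual are given by countably many Kraus operators,
$$
\Phi(\rho)=\sum_iB_i\rho B_i^*,\qquad \Phi^*(X)=\sum_iB_i^*XB_i,\qquad \sum_iB_i^*B_i=I,
$$
where sums of bounded operators converge strongly. The quantum Markov chains of Gudder \cite{Gud} are particular cases. For a word $w=(i_1,\dots,i_n)$, possibly empty, we set $B_w=B_{i_n}\cdots B_{i_1}$. The channel is {\bf irreducible} if the $B_i$ have no common non-trivial closed invariant subspace. The dual is weak-$*$ continuous and satisfies the Kadison--Schwarz and Choi inequalities \cite{Choi},
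\begin{equation}\label{eq:KS}
\Phi^*(XX^*)\ge\Phi^*(X)\Phi^*(X)^*,\qquad \Phi^*(Y^{-1})\ge\Phi^*(Y)^{-1},
\end{equation}
for bounded $X$ and positive invertible $Y$.

The channel is {\bf unital} if $\sum_iB_iB_i^*=I$. Then $\Phi^*$ is a unital channel too. Both maps act on bounded operators, are contractions for the three norms above, and are mutually adjoint for $\langle\cdot,\cdot\rangle$. The identity map on operators is denoted by $1$.

In what follows $\cH_0\subset\cH$ is a subspace of finite dimension $m\ge1$, $P$ is the orthogonal projection onto it, $Q=I-P$ and $\QQ(X)=QXQ$. For a state $\rho$ supported on $\cH_0$, the probability of no detection during the first $n$ steps is $s_n(\rho)=\Tr((\QQ\Phi)^n\rho)$. The {\bf return probability} and the {\bf expected return time} are \cite[Sect.~2]{GLV}
$$
\pi(\rho\to\cH_0)=\sum_{n\ge1}\Tr\big(P\,\Phi(\QQ\Phi)^{n-1}\rho\big)=1-\lim_{n\to\infty}s_n(\rho),
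\qquad
\tau(\rho\to\cH_0)=\sum_{n\ge0}s_n(\rho).
$$
The subspace is {\bf recurrent} if $\pi(\rho\to\cH_0)=1$ for all such states, and {\bf positive recurrent} if $\tau(\rho\to\cH_0)<\infty$ for all of them. Since $\rho\le P$, it suffices to test $\rho=P/m$. The {\bf relevant Hilbert space} $\widetilde\cH_0$ is the closed span of all the subspaces $B_w\cH_0$.

The unmonitored evolution enters through the {\bf Green function}
$$
g(\phi,\psi)=\sum_{n\ge0}\langle\phi|\Phi^n(\rho_\psi)\phi\rangle=\sum_w|\langle\phi|B_w\psi\rangle|^2\in[0,\infty].
$$
We call $g(\phi,\phi)$ the {\bf P\'olya series} of $\phi$, and we define
$$
\cT=\overline{\operatorname{span}}\{\phi\in\cH:g(\phi,\phi)<\infty\},\qquad \cR=\cT^\perp .
$$
Finally, $\cT_b$ is the linear space of the vectors $\phi$ with $\sup_{\|\psi\|=1}g(\phi,\psi)<\infty$, that is, those for which the {\bf potential} $\sum_{n\ge0}\Phi^{*n}(\rho_\phi)$ is bounded. The closure of $\cT_b$ is the transient subspace of the potential theoretic approach \cite{FR,Uma,GK}.

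\section{Recurrence for unital channels and P\'olya series}\label{sec:rec}

We begin with the unmonitored evolution. The first lemma, whose proof adapts the regularization used in \cite{FR}, shows that $\cT$ is the transient subspace just mentioned. It does not need unitality.

\begin{lemma}\label{lem:pot}
Let $\Phi$ be any quantum channel. Then $\cT=\overline{\cT_b}$. Moreover, if $\psi\in\cR$ and $g(\phi,\psi)<\infty$, then $g(\phi,\psi)=0$.
\end{lemma}

\begin{proof}
Fix $\phi\in\cH$ and $\epsilon>0$. Let $Z_N=\sum_{n<N}\Phi^{*n}(\rho_\phi)$ and $S_N=(I+\epsilon Z_N)^{-1}$. The operators $S_N$ decrease strongly to a limit $S_\epsilon$ with $0\le S_\epsilon\le I$. Since $\Phi^*(S_N^{-1})=S_{N+1}^{-1}-\epsilon\rho_\phi$, Choi's inequality and the second order resolvent expansion give
$$
\Phi^*(S_N)\ge(S_{N+1}^{-1}-\epsilon\rho_\phi)^{-1}\ge S_{N+1}+\epsilon S_{N+1}\rho_\phi S_{N+1}.
$$
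Hence $\epsilon\rho_{S_\epsilon\phi}\le\Phi^*(S_\epsilon)-S_\epsilon$. Applying $\Phi^{*n}$ and summing over $n$, the right-hand side telescopes, so $S_\epsilon\phi\in\cT_b$. On the other hand $I-S_N\le\epsilon Z_N$, which yields
\begin{equation}\label{eq:Seps}
\|\psi-S_\epsilon\psi\|^2\le\langle\psi|(I-S_\epsilon)\psi\rangle\le\epsilon\,g(\phi,\psi),\qquad\psi\in\cH.
\end{equation}
Taking $\psi=\phi$ shows that every vector with a convergent P\'olya series lies in $\overline{\cT_b}$. The inclusion $\cT_b\subset\cT$ is clear, so $\cT=\overline{\cT_b}$.

If $\psi\in\cR$ and $g(\phi,\psi)<\infty$, then \eqref{eq:Seps} gives $\langle\psi|\phi\rangle=\lim_{\epsilon\to0}\langle\psi|S_\epsilon\phi\rangle=0$. Now, $g(B_i^*\phi',\psi')\le g(\phi',\psi')$ for all $\phi',\psi'$. Thus $\cT_b$ is invariant under every $B_i^*$, and $\cR$ under every $B_i$. As $g(\phi,B_w\psi)\le g(\phi,\psi)$, the previous argument applies to $B_w\psi$ and gives $\langle\phi|B_w\psi\rangle=0$ for all $w$.
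\end{proof}

Part (b) of the next proposition is known (see \cite{FR,GK}); we include the short argument.

\begin{pro}\label{pro:R}
Let $\Phi$ be a unital channel.
\begin{itemize}
\item[(a)] The subspaces $\cT$ and $\cR$ are the same for $\Phi$ and $\Phi^*$, and they reduce every $B_i$.
\item[(b)] Suppose that $\cT=\{0\}$. Then every bounded self-adjoint $X$ with $\Phi^*(X)\ge X$ is a fixed point of $\Phi^*$, and every bounded fixed point of $\Phi^*$ or of $\Phi$ commutes with all the $B_i$ and $B_i^*$.
\end{itemize}
\end{pro}

\begin{proof}
(a) The P\'olya series of a vector is the same for $\Phi$ and $\Phi^*$. We saw in the previous proof that $\cT$ is invariant under $B_i^*$. The same fact for the channel $\Phi^*$ gives the invariance under $B_i$.

(b) If $A=\Phi^*(X)-X\ge0$, then $\sum_n\Phi^{*n}(A)\le2\|X\|\,I$ by telescoping. Since $\rho_{A^{1/2}\phi}\le\|\phi\|^2A$, the range of $A^{1/2}$ lies in $\cT_b=\{0\}$, so $A=0$. If $\Phi^*(M)=M$, then
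$$
\Phi^*(M^*M)-M^*M=\sum_i[M,B_i]^*[M,B_i]\ge0,
$$
hence $[M,B_i]=0$ for all $i$. The same holds for $M^*$. By (a), the roles of $\Phi$ and $\Phi^*$ may be exchanged.
\end{proof}

We turn to the monitored evolution. For $0<r<1$, we introduce the occupation operator, its charge and a discounted capacity,
\begin{gather*}
O_r=\sum_{n\ge0}r^n(\QQ\Phi)^n(P),\qquad \nu_r=O_r-r\Phi(O_r),\\
\Cp_r(P)=m-\sum_{n\ge1}r^n\Tr\big(P\,\Phi(\QQ\Phi)^{n-1}P\big)\ge m(1-r).
\end{gather*}
The {\bf capacity} of $\cH_0$ is the total escape probability,
$$
\Cp(P)=\lim_{r\uparrow1}\Cp_r(P)=m\big(1-\pi(P/m\to\cH_0)\big),
$$
so that $\cH_0$ is recurrent iff $\Cp(P)=0$. We write $\Cp(P;\Phi)$ when several channels are involved.

\begin{lemma}\label{lem:cap}
Let $\Phi$ be a unital channel.
\begin{itemize}
\item[(a)] $O_r$ is trace class, $O_r=P+r\QQ\Phi(O_r)$ and $P\le O_r\le I$. As $r\uparrow1$, $O_r$ increases strongly to an operator $O\le I$.
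\item[(b)] $\QQ(\nu_r)=0$ and $\Tr\nu_r=\Tr(P\nu_r)=\Cp_r(P)$. Besides, $\nu_r\to\nu:=O-\Phi(O)$ in trace norm.
\item[(c)] $\Cp_r(P;\Phi)=\Cp_r(P;\Phi^*)$.
\item[(d)] $\cH_0$ is recurrent iff $\nu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each term $(\QQ\Phi)^n(P)$ is positive with trace at most $m$. If $X\le I$, then $P+r\QQ\Phi(X)\le P+Q=I$, so the partial sums of $O_r$ are bounded by $I$. This gives (a).

The equation in (a) implies that $\QQ(\nu_r)=0$ and $\nu_rP=(I-r\Phi(O_r))P$, whence the value of the trace. The self-adjoint operator $\nu_r=\nu_rP+(Q\nu_rP)^*$ is determined by $\nu_rP$. This converges in trace norm, because $\Phi(O_r)$ increases strongly to $\Phi(O)$ and $P$ has finite rank. Hence (b) holds.

Part (c) follows from $\langle P,\Phi(\QQ\Phi)^{n-1}P\rangle=\langle\Phi^*(\QQ\Phi^*)^{n-1}P,P\rangle$.

Finally, $W=I-\Phi(O)$ is positive, $\nu P=WP$ and $\Cp(P)=\Tr(PWP)$. Therefore $\Cp(P)=0$ iff $WP=0$ iff $\nu=0$.
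\end{proof}

We can now prove the criterion.

\begin{theorem}[P\'olya's criterion for unital channels]\label{thm:main}
Let $\Phi$ be a unital channel on a separable Hilbert space $\cH$, and let $P$ be the orthogonal projection onto a finite-dimensional subspace $\cH_0$. The following statements are equivalent:
\begin{enumerate}
\item $\cH_0$ is recurrent for $\Phi$.
\item $\cH_0\subset\cR$, i.e. $\cH_0$ is orthogonal to every vector with a convergent P\'olya series.
\item For every $\phi\in\cH$, the series $\sum_{n\ge0}\langle\phi|\Phi^n(P)\phi\rangle$ is either zero or divergent.
\item $\cH_0$ is recurrent for $\Phi^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence (1)$\Leftrightarrow$(4) is Lemma~\ref{lem:cap}(c). Lemma~\ref{lem:pot}, applied to an orthonormal basis of $\cH_0$, gives (2)$\Rightarrow$(3). If (2) fails, there is $\phi\in\cT_b$ with $P\phi\ne0$, and for this vector the series in (3) is finite and positive. Thus (2)$\Leftrightarrow$(3).

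\smallskip
(1)$\Rightarrow$(2). Let $\phi\in\cT_b$ and $G_r=\sum_{n\ge0}r^n\Phi^{*n}(\rho_\phi)$. The norms $\|G_r\|$ are bounded and $\rho_\phi=G_r-r\Phi^*(G_r)$. By Lemma~\ref{lem:cap},
$$
\|P\phi\|^2\le\Tr(O_r\rho_\phi)=\Tr(\nu_rG_r)\le\|\nu_r\|_1\|G_r\|\longrightarrow0\qquad(r\uparrow1).
$$
Hence $\cH_0\perp\cT_b$, which is (2) by Lemma~\ref{lem:pot}.

\smallskip
(2)$\Rightarrow$(1). By Proposition~\ref{pro:R}(a), both the free and the monitored evolutions may be restricted to $\cR$. So we assume that $\cT=\{0\}$.

\emph{Step 1: a formula for the capacity.} The map $X\mapsto\Phi^*(XQ)$, in which the measurement acts on one side only, is a contraction for the operator norm. Therefore the equation
\begin{equation}\label{eq:Mr}
M_r=(1-r)I+r\Phi^*(M_rQ)
\end{equation}
has a unique bounded solution, and $\|M_r\|\le1$. For $F_r=I-M_rQ$, equation \eqref{eq:Mr} reads $F_r-r\Phi^*(F_r)=M_rP$. Pairing this with $O_r$ and using $PO_r=P$, we obtain
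$$
\Tr(M_rP)=\Tr\big((F_r-r\Phi^*(F_r))O_r\big)=\Tr(F_r\nu_r)=\Cp_r(P)-\Tr(M_rQ\nu_r).
$$
Let $M$ be a weak-$*$ limit of $M_r$ along a sequence $r\uparrow1$. Since $\nu_r$ converges in trace norm,
\begin{equation}\label{eq:key}
M=\Phi^*(MQ),\qquad \Cp(P)=\Tr\big(M(P+Q\nu)\big).
\end{equation}

\emph{Step 2: $MP=0$ and $M$ commutes with the Kraus operators.} Apply the Kadison--Schwarz inequality to $MQ$. By \eqref{eq:key},
$$
\Phi^*(MQM^*)\ge MM^*=MQM^*+MPM^*.
$$
Proposition~\ref{pro:R}(b) says that $MQM^*$ is a fixed point of $\Phi^*$, which forces $MPM^*=0$. Thus $MP=0$ and $MQ=M$, so that $M=\Phi^*(M)$. By the same proposition $M$ commutes with every $B_i$.

\emph{Step 3: the capacity vanishes.} We now have $M\Phi(X)=\Phi(MX)$ for all bounded $X$. Therefore
$$
MO_r=MP+rMQ\,\Phi(O_r)\,Q=r\,\Phi(MO_r)\,Q.
$$
This gives $\|MO_r\|\le r\|MO_r\|$, hence $MO_r=0$. Then $MQ\nu_r=MO_r-r\Phi(MO_r)=0$, and in the limit $MQ\nu=0$. Together with $MP=0$, the formula \eqref{eq:key} yields $\Cp(P)=0$.
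\end{proof}

\begin{remark}
For $\Phi=\Ad_U$, the P\'olya series of $\phi$ converges iff the spectral measure of $\phi$ has a square integrable density. Such vectors are dense in the absolutely continuous subspace, so $\cR$ is the singular subspace and we recover \cite[Theorem 1]{GVWW} and \cite[Theorem 2.4]{BGVW}. For a doubly stochastic Markov chain, with Kraus operators $\sqrt{p(x,y)}\,|y\rangle\langle x|$, we have $g(\phi,\phi)\ge|\phi(x)|^4\sum_np_n(x,x)$, with equality for $\phi=|x\rangle$. Hence $\cT$ is spanned by the states $x$ with $\sum_np_n(x,x)<\infty$, and we recover the classical criterion.
\end{remark}

The return probability is not monotone in the subspace, even for unitary steps \cite{BGVW}. Theorem~\ref{thm:main} shows that recurrence itself behaves as it does classically.

\begin{cor}\label{cor:class}
Let $\Phi$ be a unital channel.
\begin{itemize}
\item[(a)] Subspaces and finite sums of finite-dimensional recurrent subspaces are recurrent.
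\item[(b)] If $\Phi$ is irreducible, either every non-zero finite-dimensional subspace is recurrent or none is. The first case occurs iff the P\'olya series of every non-zero vector diverges.
\item[(c)] For any $k\ge1$, a finite-dimensional subspace is recurrent when monitored every $k$ steps iff it is recurrent when monitored at every step.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is immediate, and (b) holds because $\cR$ is invariant. For (c), the identity $\sum_n\Phi^{*n}=\sum_{j<k}\Phi^{*j}\sum_n\Phi^{*kn}$ on positive operators shows that $\cT_b$ is the same for $\Phi$ and $\Phi^k$.
\end{proof}

\subsection{The mean return time in infinite dimension}

The averaged expected return time $\tau(\cH_0\to\cH_0)$ of \cite{GLV} equals $\tau(P/m\to\cH_0)$. The following result was proved for $\dim\widetilde\cH_0<\infty$ in \cite{SKKA} and \cite[Theorem 2.10]{GLV}.

\begin{theorem}\label{thm:kac}
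For every unital channel and every non-zero finite-dimensional subspace $\cH_0$,
$$
\tau(\cH_0\to\cH_0)=\frac{\dim\widetilde\cH_0}{\dim\cH_0}\in[1,\infty].
$$
In particular, $\cH_0$ is positive recurrent iff $\dim\widetilde\cH_0<\infty$. If $\cH_0$ is recurrent, every state supported on $\widetilde\cH_0$ is eventually detected in $\cH_0$ with probability one.
\end{theorem}

\begin{proof}
We have $\tau(\cH_0\to\cH_0)=\Tr O/m$. Also $O\le\widetilde P$, the projection onto $\widetilde\cH_0$, because $O\le I$ is supported on $\widetilde\cH_0$. If $\cH_0$ is not recurrent, then $\Tr O=\infty$ and both sides of the formula are infinite.

If $\cH_0$ is recurrent, then $\widetilde\cH_0\subset\cR$ and $\Phi(O)=O$. By Proposition~\ref{pro:R}(b), applied on $\cR$, the operator $O$ commutes with all the $B_i$ and $B_i^*$. Since $OP=P$, it acts as the identity on each $B_w\cH_0$. Hence $O=\widetilde P$, which proves the formula.

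This also shows that $\widetilde\cH_0$ is the smallest reducing subspace containing $\cH_0$, so it is the same for $\Phi$ and $\Phi^*$. The result for $\Phi^*$ reads $\sum_{n\ge0}(\QQ\Phi^*)^n(P)=\widetilde P$. Therefore the total detection probability of a state $\rho$, monitored from time zero, is $\sum_{n\ge0}\Tr(P(\Phi\QQ)^n\rho)=\Tr(\widetilde P\rho)$.
\end{proof}

\subsection{The role of unitality}

One might expect Theorem~\ref{thm:main} to hold for all channels. One might at least expect a faithful invariant state to guarantee recurrence, as it does for classical chains and for irreducible channels in finite dimension \cite[Theorem 2.8]{GLV}. Both expectations are wrong, because the Zeno effect \cite{MS} of a rank one measurement can change the drift at infinity.

\begin{example}\label{ex:zeno}
Consider sites $y=1,2,\dots$, each one a copy of $\CC^2$ with projection $P_y$ and orthonormal basis $u_y,u_y^\perp$. For a parameter $a>0$ to be fixed below, put
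$$
\theta_y=(y+a)^{-4},\qquad\kappa_y=1-\theta_y^{3/2},\qquad\eta_y=\cos\theta_y\,u_y+\sin\theta_y\,u_y^\perp .
$$
Let $R_y$ be the rotation of site $y$ which sends $u_y$ to $\eta_y$, extended by zero to the other sites. The Kraus operators
$$
K_y=\sqrt{1-\theta_y}\,R_y,\qquad A_y=\sqrt{\theta_y}\,|\eta_{y+1}\rangle\langle u_y|,\qquad Z_y=\sqrt{\theta_y}\,|\eta_1\rangle\langle u_y^\perp|
$$
define a quantum Markov chain $\Phi$ in which the walker stays, advances or is reset. It is irreducible. Indeed, every non-zero vector is sent to a non-zero multiple of $\eta_1$ by some $Z_y$ or $Z_yK_y$, and the vectors $B_w\eta_1$ span every site.

\smallskip\noindent(a) {\bf The unmonitored chain.} A walker entering site $y$ in the state $\eta_y$ remains there for a mean time $1/\theta_y$. It then advances with probability
$$
\alpha_y=\sum_{n\ge0}\theta_y(1-\theta_y)^n\cos^2((n+1)\theta_y)\xrightarrow[y\to\infty]{}\int_0^\infty e^{-t}\cos^2t\,dt=\frac35 .
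$$
Let $\Phi_0$ be the map obtained by dropping the resets, and let $\chi=\sum_{n\ge0}\Phi_0^n(\rho_{\eta_1})$. Then $\Tr\chi=\sum_y\theta_y^{-1}\prod_{j<y}\alpha_j<\infty$. The difference $\Phi(\chi)-\chi$ is a traceless multiple of $\rho_{\eta_1}$, so $\chi$ is invariant. It is faithful, since its block at site $y$ dominates positive multiples of $\rho_{\eta_y}$ and $\rho_{R_y\eta_y}$. As $\Tr(\chi\,\Phi^{*n}(\rho_\phi))=\langle\phi|\chi\phi\rangle$ for all $n$, we get $\cT_b=\{0\}$. By Lemma~\ref{lem:pot}, $\cR=\cH$.

\smallskip\noindent(b) {\bf A pure state which is not recurrent.} Let $f_y$ be the unit vector along $\eta_y-\kappa_yu_y$, and define $c_y>0$ by
$$
c_y^2=\frac{1-2\kappa_y\cos\theta_y+\kappa_y^2}{1-\kappa_y\cos\theta_y}\le\frac{(1-\kappa_y)^2+\theta_y^2}{1-\kappa_y}\le2\theta_y^{1/2}.
$$
The sum $\sum_yc_y^2$ is continuous in $a\ge0$. It tends to $0$ as $a\to\infty$, and it exceeds $1$ at $a=0$, where $c_1=1$. Fix $a>0$ so that $\psi=\sum_yc_yf_y$ is a unit vector, and let $Q=I-\rho_\psi$. The choice of $c_y$ gives
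$$
P_yQ\eta_y=\eta_y-c_y^2\langle f_y|\eta_y\rangle f_y=\kappa_yu_y .
$$
Hence $K_yQ\eta_y=\kappa_y\sqrt{1-\theta_y}\,\eta_y$ and $A_yQ\eta_y=\kappa_y\sqrt{\theta_y}\,\eta_{y+1}$. Along these Kraus operators the monitored walker passes undetected from $\eta_y$ to $\eta_{y+1}$ with probability
$$
p_y=\frac{\theta_y\kappa_y^2}{1-(1-\theta_y)\kappa_y^2}>0,\qquad 1-p_y\le\frac{1-\kappa_y^2}{\theta_y}\le\frac2{(y+a)^2}.
$$
Also, $Z_1\psi$ is a non-zero multiple of $\eta_1$. Keeping only these words in the Kraus expansion of $s_n$, we obtain $s_n(\rho_\psi)\ge\|Z_1\psi\|^2\prod_yp_y>0$ for all $n$. Thus $\psi\in\cR$ is not recurrent.

In contrast, site $1$ is recurrent, because measuring a site does not disturb the chain and a reset occurs almost surely. So Corollary~\ref{cor:class}(b) also fails without unitality. \eex
\end{example}

\section{Comparison rules for decoherent quantum walks}\label{sec:comp}

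We call {\bf conditional expectation} a unital channel $\EE$ which is an orthogonal projection on Hilbert--Schmidt operators, and we write $\EE^\perp=1-\EE$. The basic example is a non-selective projective measurement, $\EE(X)=\sum_aP_aXP_a$. A unital channel $\Phi$ {\bf decoheres at rate} $\gamma\in(0,1]$ with respect to $\EE$ if
\begin{equation}\label{eq:gap}
\re\langle X,(1-\Phi)X\rangle\ge\gamma\,\|\EE^\perp X\|_2^2
\end{equation}
for every Hilbert--Schmidt operator $X$. The left-hand side is at least $\frac12(\|X\|_2^2-\|\Phi X\|_2^2)$. Therefore \eqref{eq:gap} holds with $\gamma=p/2$ whenever $0<p\le1$ and
\begin{equation}\label{eq:gap2}
\|\Phi X\|_2^2\le\|\EE X\|_2^2+(1-p)^2\|\EE^\perp X\|_2^2 .
\end{equation}

\begin{theorem}[Comparison rule]\label{thm:comp}
Suppose that a unital channel $\Phi$ decoheres at rate $\gamma$ with respect to $\EE$. Then, for every finite rank orthogonal projection $P$,
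$$
\frac{\gamma}{18}\,\Cp(P;\EE\Phi\EE)\le\Cp(P;\Phi)\le\frac{18}{\gamma}\,\Cp(P;\EE\Phi\EE).
$$
In consequence, $\Phi$ and $\EE\Phi\EE$ have the same subspace $\cR$.
\end{theorem}

\begin{proof}
Fix $0<r<1$ and let $\Phi_1=\Phi$, $\Phi_2=\EE\Phi\EE$. For $j=1,2$ put
$$
q_j(X,Y)=\langle X,(1-r\Phi_j)Y\rangle,\qquad e_j(X)=\re q_j(X,X),\qquad c_j=\Cp_r(P;\Phi_j)>0.
$$
From now on $X$ is the operator $O_r$ of the channel $\Phi_1^*$, and $Y$ is the operator $O_r$ of the channel $\Phi_2$. Both belong to $P+\ran\QQ$. By Lemma~\ref{lem:cap}, the charges $(1-r\Phi_1^*)X$ and $(1-r\Phi_2)Y$ are orthogonal to $\ran\QQ$, and their inner products with $P$ are $c_1$ and $c_2$. Hence
\begin{equation}\label{eq:cross}
q_1(X,Y)=e_1(X)=c_1,\qquad q_2(X,Y)=e_2(Y)=c_2 .
\end{equation}
Since $q_2(X,Y)=q_1(\EE X,\EE Y)+\langle\EE^\perp X,\EE^\perp Y\rangle$, we get
$$
c_1-c_2=\big\langle\EE^\perp X,\,(1-r\Phi)\EE Y-\EE^\perp Y\big\rangle+\big\langle(1-r\Phi^*)X,\,\EE^\perp Y\big\rangle .
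$$
Any contraction $A$ satisfies $\|(1-A)Z\|_2^2\le2\re\langle Z,(1-A)Z\rangle$. Together with \eqref{eq:gap} and \eqref{eq:cross}, this gives
$$
\|(1-r\Phi^*)X\|_2^2\le2c_1,\qquad\gamma\|\EE^\perp X\|_2^2\le c_1,\qquad\tfrac12\|(1-r\Phi)\EE Y\|_2^2+\|\EE^\perp Y\|_2^2\le c_2,
$$
where the last bound uses $e_2(Y)=e_1(\EE Y)+\|\EE^\perp Y\|_2^2$. By the Cauchy--Schwarz inequality,
$$
|c_1-c_2|\le K\sqrt{c_1c_2},\qquad K=\sqrt{3/\gamma}+\sqrt2 .
$$
If $t^2\ge1$ is the ratio of the larger $c_j$ to the smaller one, this says that $t-1/t\le K$. So $t^2\le(K+1)^2\le18/\gamma$, and we let $r\uparrow1$. The last claim follows from Theorem~\ref{thm:main} applied to projections of rank one.
\end{proof}

No reversibility or bound on the range is involved. In particular, the strength of the noise can never drive a transition between recurrence and transience in the following standard models.

\begin{cor}\label{cor:noise}
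Let $\Psi$ be a unital channel, $\EE$ a conditional expectation and $0<p\le1$. Then each of the channels
\begin{equation}\label{eq:noise}
\Psi\big((1-p)1+p\,\EE\big),\qquad(1-p)\Psi+p\,\EE\Psi\EE
\end{equation}
has the same subspace $\cR$ as $\EE\Psi\EE$, and the same capacities up to a factor $36/p$.
\end{cor}

\begin{proof}
The first channel satisfies \eqref{eq:gap2} and the second one satisfies \eqref{eq:gap} with $\gamma=p$. In both cases $\EE\Phi\EE=\EE\Psi\EE$.
\end{proof}

For instance, any unitary $U$ on $\ell^2(V)$, subject to any positive dephasing in the canonical basis, has the same recurrent basis states as the classical chain with transition probabilities $|U_{yx}|^2$.

\subsection{P\'olya's theorem for coined walks on graphs}

Let $G$ be a connected, locally finite simple graph, and let $\cH$ have an orthonormal basis $|x,y\rangle$ labelled by the ordered pairs of neighbours, or arcs. Site $x$ is the span of the arcs $|x,y\rangle$, and $P_x$ is its projection. A {\bf coined walk} is a unitary $U=SC$, where $S|x,y\rangle=|y,x\rangle$ and $C=\bigoplus_xC_x$, with $C_x$ a unitary on site $x$.

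The noise is the measurement $\EE$ of a partition of the set of arcs. We only require that, for each $x$, the arcs $|y,x\rangle$ lie in different classes. This covers the measurement of the position, of the arc and, on $\ZZ^d$, of the direction alone.

\begin{theorem}\label{thm:graph}
Suppose that all the entries of all the coins $C_x$ have modulus at least $\delta>0$. Let $\Phi$ be either of the channels \eqref{eq:noise}, with $\Psi=\Ad_U$, $\EE$ as above and $0<p\le1$. Denote by $\mathcal{C}(x)$ the product of $\deg x$ and the probability that the simple random walk started at $x$ never returns. Then
$$
\frac{p\,\delta^2}{1296}\,\mathcal{C}(x)\le\Cp(P_x;\Phi)\le\frac{1296}{p\,\delta^2}\,\mathcal{C}(x).
$$
If the simple random walk on $G$ is recurrent, every finite-dimensional subspace is recurrent for $\Phi$. Otherwise no non-zero finite-dimensional subspace is. In particular, on $\ZZ^d$ the walk is recurrent for $d\le2$ and transient for $d\ge3$, whatever the coins and the value of $p$.
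\end{theorem}

\begin{proof}
Let $\Delta$ be the measurement of the arc and $\Lambda=\Delta\Psi\Delta$. This is the classical chain on arcs with transition probabilities $|U_{ba}|^2$, and it is irreducible. The vector $U|x,z\rangle$ is a combination of the arcs $|y,x\rangle$, which $\EE$ separates. Hence $\EE\Psi\EE$ and $\Lambda$ agree on diagonal operators, and $\Cp(P_x;\EE\Psi\EE)=\Cp(P_x;\Lambda)$. By Corollary~\ref{cor:noise}, this capacity equals $\Cp(P_x;\Phi)$ up to a factor $36/p$.

Next we apply Theorem~\ref{thm:comp} to $\Lambda$ and the conditional expectation
$$
\EE_0(X)=\sum_x\frac{\Tr(P_xX)}{\deg x}\,P_x .
$$
We have $\Lambda=\Ad_S\Delta\Ad_C\Delta$, and $\Ad_S$ is isometric. On the diagonal operators of site $x$, the map $\Delta\Ad_C\Delta$ is a doubly stochastic matrix with entries at least $\delta^2$. Subtracting $\delta^2$ from each entry shows that it contracts the vectors with zero sum by a factor $1-\delta^2$. Thus $\Lambda$ and $\EE_0$ satisfy \eqref{eq:gap2} with $\delta^2$ in place of $p$, and the capacities of $\Lambda$ and $\EE_0\Lambda\EE_0$ agree up to a factor $36/\delta^2$. Finally,
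$$
\EE_0\Lambda\EE_0\Big(\frac{P_x}{\deg x}\Big)=\frac1{\deg x}\sum_{y\sim x}\frac{P_y}{\deg y}
$$
is the simple random walk, so $\Cp(P_x;\EE_0\Lambda\EE_0)=\mathcal{C}(x)$. This proves the bounds.

If $G$ is recurrent, Theorem~\ref{thm:main} places every site in $\cR$, so $\cR=\cH$. If $G$ is transient, so is the irreducible chain $\Lambda$. Then every arc has a convergent P\'olya series for $\Lambda$, and hence for $\EE\Psi\EE$. Corollary~\ref{cor:noise} gives $\cR=\{0\}$ for $\Phi$. In both cases Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\begin{example}
On $\ZZ^d$ one often uses the shift $JS$, which preserves the direction of motion. Here $J$ is the unitary that reverses the direction at each site. Conjugation by $J$ turns $JSC$ into $S(CJ)$ and preserves the sites and the three measurements above, so Theorem~\ref{thm:graph} applies as well.

The second model of \cite{SPYGJ} is a walk of this kind on $\ZZ$, with coin
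$$
C_\theta=\begin{bmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{bmatrix},
$$
mixed with the correlated random walk driven by the same coin. This is the second channel in \eqref{eq:noise}, with $\EE$ the measurement of the direction. The computations in \cite{SPYGJ} indicate that the return probability jumps to $1$ as soon as $p>0$, provided that $\theta\ne0$, and the authors ask about other models of decoherence. Theorem~\ref{thm:graph} proves this for $0<\theta<\pi/2$, and extends it to the other noises above, to the plane and to inhomogeneous coins. For $\theta=\pi/2$ the walker stays in a finite-dimensional subspace and Theorem~\ref{thm:kac} applies. \eex
\end{example}

\section{Homogeneous channels on lattices}\label{sec:hom}

Condition \eqref{eq:gap} is of little use for noises such as random shifts, which need not make the walk classical. For translation invariant models we can apply Theorem~\ref{thm:main} directly. Monitoring breaks translation invariance, but the P\'olya series does not involve monitoring and can be computed in momentum space.

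Let $\cH=\ell^2(\ZZ^d)\otimes\CC^N\cong L^2(\mathbb{T}^d;\CC^N)$. We consider unital channels with finitely many Kraus operators, each one the multiplication by a real analytic matrix function $B_i(k)$. This includes all translation invariant Kraus operators of finite range, that is, the unital walks without momentum transfer of \cite{AVWW}.

A {\bf band} over an open ball $\Omega\subset\mathbb{T}^d$ is an analytic family of isometries $V(k)\colon\CC^n\to\CC^N$ with two properties for each $k\in\Omega$. The range of $V(k)$ reduces all the $B_i(k)$, and only scalars commute with all the matrices $b_i(k)=V(k)^*B_i(k)V(k)$ and their adjoints. The {\bf band subspace} $\cH_V=V\,L^2(\Omega;\CC^n)$ reduces the Kraus operators of $\Phi$.

\begin{lemma}\label{lem:bands}
Almost every $k_0$ has a neighbourhood over which $\CC^N$ is an orthogonal sum of bands. In particular, the band subspaces span $\cH$.
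\end{lemma}

\begin{proof}
We use induction on $N$, for analytic families on a ball. The self-adjoint matrices commuting with all the $B_i(k)$ form the kernel of an analytic family of real linear maps. Outside a closed null set this kernel has minimal dimension and has local analytic bases. If that dimension is one, we are done. Otherwise, near any $k_0$ outside the null set there is an analytic section $A(k)$ of the kernel with $A(k_0)$ not scalar. The Riesz projection of $A(k)$ around one eigenvalue of $A(k_0)$ is analytic and commutes with the $B_i(k)$. On a ball around $k_0$ it splits the family into two analytic families of smaller size, to which the induction hypothesis applies. Countably many such balls suffice.
\end{proof}

The {\bf velocity} and the {\bf diffusion matrix} of a band are the vector and the quadratic form on $\RR^d$ given by
$$
v(k)=\frac1n\im\sum_i\Tr\big(b_i^*\nabla b_i\big),\qquad
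D_k(\xi)=\min_{A\in M_n(\CC)}\sum_i\big\|\partial_\xi b_i-[A,b_i]\big\|_2^2 .
$$
Both are analytic in $k$, since the tuples $([A,b_i(k)])_i$ form a space of constant dimension $n^2-1$. For a classical random walk on $\ZZ^d$ they are the mean, up to a sign convention, and the second moment of a step. For a unitary walk $v$ is the group velocity.

\begin{theorem}[P\'olya's theorem for homogeneous channels]\label{thm:hom}
If $v(k)=0$ and $\rank D_k\le2$ for all $k\in\Omega$, then $\cH_V\subset\cR$. Otherwise $\cH_V\subset\cT$. In consequence, a finite-dimensional subspace is recurrent iff it is orthogonal to all the band subspaces of the second kind, and a site is recurrent iff every band is of the first kind.
\end{theorem}

The proof combines the perturbation theory of the eigenvalue $1$, as in \cite{AVWW}, with the reduction of Kraus operators modulo unitary conjugation, as in \cite{GuKi}.

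\begin{proof}
We identify $\cH_V$ with $L^2(\Omega;\CC^n)$. The channel acts on the integral kernel $X(k,l)$ of a Hilbert--Schmidt operator through the maps $\Phi_{kl}(X)=\sum_ib_i(k)Xb_i(l)^*$ on $M_n(\CC)$. These are contractions for $\|\cdot\|_2$, and
\begin{equation}\label{eq:fibre}
\re\langle X,(1-\Phi_{kl})X\rangle=\frac12\sum_i\|b_i(k)X-Xb_i(l)\|_2^2 .
\end{equation}
For $\phi\in\cH_V$ put $x=\phi(k)\phi(l)^*$. Then
\begin{equation}\label{eq:polyaF}
g(\phi,\phi)=\lim_{r\uparrow1}\iint\re G_r(k,l)\,dk\,dl,\qquad G_r=\big\langle x,(1-r\Phi_{kl})^{-1}x\big\rangle ,
\end{equation}
and $\re G_r\ge0$ because $\Phi_{kl}$ is a contraction.

A fixed point of the contraction $\Phi_{kk}$ is also fixed by its adjoint. By \eqref{eq:fibre} it commutes with the $b_i(k)$ and their adjoints, so it is scalar. Thus $1$ is an algebraically simple eigenvalue of $\Phi_{kk}$, and its spectral projection is the orthogonal projection onto $\CC I$. Given $k_0\in\Omega$, this eigenvalue and its projection continue to analytic functions $\lambda(k,l)$ and $\Pi(k,l)$ on $W\times W$, for a small neighbourhood $W$ of $k_0$. Uniformly for $k,l\in W$ and $\frac12\le r<1$,
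\begin{equation}\label{eq:res}
(1-r\Phi_{kl})^{-1}=\frac{\Pi(k,l)}{1-r\lambda(k,l)}+O(1).
\end{equation}
Let $\mu(k,l)\ge0$ be the minimum of \eqref{eq:fibre} over $\|X\|_2=1$. It is a simple eigenvalue near the diagonal, hence analytic there, and $\re(1-\lambda)\ge\mu$. First order perturbation theory for $\lambda$, and the substitution $X=(I+A)/\sqrt n$ with $A=O(|\xi|)$ in \eqref{eq:fibre}, give
\begin{equation}\label{eq:exp}
\lambda(l+\xi,l)=1+i\,v(l)\cdot\xi+O(|\xi|^2),\qquad\mu(l+\xi,l)=\frac{D_l(\xi)}{2n}+O(|\xi|^3).
\end{equation}

\smallskip\noindent(a) {\bf Non-zero velocity.} Suppose that $v(k_0)\ne0$. After shrinking $W$, we may assume that $\partial_1\im\lambda$ is bounded away from zero, where $\partial_1$ is the derivative in some coordinate of $k$. Let $\phi$ be smooth with compact support in $W$. We have
$$
\frac1{1-r\lambda}=-\frac{\partial_1\log(1-r\lambda)}{r\,\partial_1\lambda},\qquad|\log(1-r\lambda)|\le C+\big|\log|\im\lambda|\big| ,
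$$
and the last function is integrable on $W\times W$. Inserting \eqref{eq:res} in \eqref{eq:polyaF} and integrating by parts gives $g(\phi,\phi)<\infty$. Hence $L^2(W;\CC^n)\subset\cT$.

\smallskip\noindent(b) {\bf Rank at least three.} Suppose that $\rank D_{k_0}\ge3$. Choose linear coordinates $k=(q,k')$, $q\in\RR^3$, such that $D_{k_0}$ is positive definite in $q$. By \eqref{eq:exp}, $\mu$ is uniformly convex in $q$ when $W$ is a small box. As $\mu\ge0$, this gives $\mu\ge c|q-q_*|^2$, where $q_*=q_*(k',l)$ is the minimizer in the closed box. So $1/\mu$ is integrable on $W\times W$. Since $\|(1-r\Phi_{kl})^{-1}\|\le1/(r\mu)$, every bounded $\phi$ supported in $W$ has $g(\phi,\phi)<\infty$. Again $L^2(W;\CC^n)\subset\cT$.

By analyticity, if the hypothesis of (a) or (b) holds at one point of $\Omega$, it holds almost everywhere. Then $\cH_V\subset\cT$.

\smallskip\noindent(c) {\bf Zero velocity and rank at most two.} The projection onto $\cH_V$ commutes with the Kraus operators, so it maps $\cT_b$ into itself. To prove that $\cH_V\subset\cR$ it is therefore enough to show that $g(\phi,\phi)=\infty$ for every non-zero $\phi\in\cH_V$. The rank of $D_k$ takes its maximal value $s\le2$ on an open set of full measure. We choose $k_0$ in that set and in the essential support of $\phi$.

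The compact group $PU(n)$ acts freely by conjugation on the open set of irreducible tuples $(b_i)$, so the quotient is a smooth manifold. We claim that the differential of the map $k\mapsto[b(k)]$ into the quotient has kernel $\ker D_k$. Its kernel consists of the $\xi$ such that $\partial_\xi b_i=[A,b_i]$ for some $A=-A^*$. If this equation holds for an arbitrary $A$, differentiating $\sum_ib_i^*b_i=I$ gives $\Phi_{kk}^*(A+A^*)=A+A^*$. Then $A+A^*$ is scalar and can be removed, which proves the claim.

By the constant rank theorem there are smooth coordinates $k=(t,y)\in\RR^s\times\RR^{d-s}$ near $k_0$ in which the unitary equivalence class of $b(k)$ depends only on $t$. Write $l=(t',y')$. Then $\Phi_{kl}$ is determined by $(t,t')$ up to unitary equivalence, so $\lambda$ and $\mu$ depend only on $(t,t')$. Since $v=0$ and $D_k$ is positive definite in the directions $t$, the expansions \eqref{eq:exp} give, on a smaller $W$,
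$$
\re(1-\lambda)\ge\mu\ge c\,|t-t'|^2,\qquad|1-\lambda|\le C\,|t-t'|^2 .
$$
In consequence, $z=(1-r\lambda)^{-1}$ satisfies $\re z\ge c_1|z|$ and $|z|\ge c_1/(1-r+|t-t'|^2)$, for some $c_1>0$ independent of $r\in[\frac12,1)$.

There is a vector $e\ne0$ for which we can find sets $\mathcal{A}\subset W$ of positive measure and arbitrarily small diameter on which $\phi$ is arbitrarily close to $e$. On $\mathcal{A}\times\mathcal{A}$ the number $\langle x,\Pi x\rangle$ is then as close as we wish to $\|e\|^4/n$. For a suitable $\mathcal{A}$, \eqref{eq:res} yields
$$
\re G_r\ge\frac{c_2}{1-r+|t-t'|^2}-C_2\quad\text{on }\mathcal{A}\times\mathcal{A},\qquad c_2>0,
$$
while $\re G_r\ge0$ elsewhere. If $s=0$, this already shows that \eqref{eq:polyaF} diverges. If $s=1,2$, the image under $k\mapsto t$ of the Lebesgue measure on $\mathcal{A}$ has a non-zero bounded density $f$ with compact support. Its autocorrelation is continuous and positive at the origin, so
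$$
\iint\frac{f(t)f(t')}{|t-t'|^2}\,dt\,dt'=\infty .
$$
By monotone convergence $g(\phi,\phi)=\infty$.

\smallskip
By Lemma~\ref{lem:bands}, $\cT$ is spanned by the band subspaces of the second kind. Since $\cR$ is translation invariant, it contains a site iff $\cR=\cH$. Theorem~\ref{thm:main} now gives the last statement.
\end{proof}

\begin{example}
The first model of \cite{SPYGJ} mixes the walk $U$ on $\ZZ$ with coin $C_\theta$ and the balanced classical walk. Its Kraus operators are $\sqrt{1-p}\,U$ and $\sqrt{p/2}\;T^{\pm1}$, where $T$ is the translation. The bands are one-dimensional and are given by the eigenvectors of $U(k)$, whose eigenvalues $e^{i\omega(k)}$ satisfy $\sin\omega=-\cos\theta\sin k$. Their velocity is $v=(1-p)\,\omega'$. Therefore, for $p<1$ and $\cos\theta\ne0$, no non-zero finite-dimensional subspace is recurrent, although the classical walk at $p=1$ is. This proves the transience reported in \cite{SPYGJ}. \eex
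\end{example}

\begin{example}
Let $U$ be any translation invariant unitary of finite range on $\ell^2(\ZZ^d)\otimes\CC^N$, and let $\Phi=\frac12(\Ad_U+\Ad_{U^*})$. Each band has $b=(e^{i\omega},e^{-i\omega})/\sqrt2$, so that $v=0$ and $D_k(\xi)=(\partial_\xi\omega)^2$ has rank at most one. Hence every finite-dimensional subspace is recurrent, in every dimension $d$, even when the walk spreads in all directions. The threshold two in P\'olya's theorem thus refers to the number of diffusive directions at a fixed momentum, and not to the dimension of the lattice. \eex
\end{example}

\end{document}
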